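\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\di}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Lip}{\operatorname{Lip}}
\allowdisplaybreaks

\begin{document}

\title[The P\'olya--Szeg\H{o} inequality for the fractional gradient]{Failure and validity of the P\'olya--Szeg\H{o} inequality for the fractional gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that, in every dimension $N\ge2$, the P\'olya--Szeg\H{o} inequality for the $L^p$ norm of the Riesz fractional $s$-gradient fails whenever $p>2+\max\{2s,\frac{s}{1-s}\}$. Together with Stefani's counterexamples for $p<2$, this leaves $p=2$ as the only exponent for which it holds for all $s\in(0,1)$. On the real line, in contrast, we prove the inequality for unimodal functions and every $p\ge2$. We also prove that it holds up to a multiplicative constant for all $N\ge1$, $s\in(0,1)$ and $p\in[1,\infty)$.
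\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Throughout the paper, $N\ge1$ and $s\in(0,1)$. For a bounded Lipschitz function $u$ on $\R^N$, we consider the \emph{Riesz fractional $s$-gradient}
\begin{equation}\label{eq:def}
\nabla^s u(x)=c_{N,s}\int_{\R^N}\frac{(u(y)-u(x))(y-x)}{|y-x|^{N+s+1}}\di y,
\qquad
c_{N,s}=\frac{2^s\,\Gamma(\frac{N+s+1}{2})}{\pi^{N/2}\,\Gamma(\frac{1-s}{2})}.
\end{equation}
On $\Lip_c(\R^N)$ this operator equals $I_{1-s}\nabla$, where $I_{1-s}$ is the Riesz potential, and its Fourier symbol is $i\zeta|\zeta|^{s-1}$. Its basic theory can be found in~\cite{SS15,CS19}.

Let $u^\star$ denote the \emph{symmetric decreasing rearrangement} of $u\ge0$, see~\cite[Ch.~3]{LL}, and recall that $u^\star\in\Lip_c(\R^N)$ if $u\in\Lip_c(\R^N)$. Nguyen and Squassina~\cite[Open prob.~4.1]{NS} raised the question of whether, for a given $p\in[1,\infty)$,
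\begin{equation}\label{eq:PS}
\|\nabla^s u^\star\|_{L^p}\le\|\nabla^s u\|_{L^p}
\end{equation}
for all non-negative $u\in C^\infty_c(\R^N)$; see also the survey~\cite{Car}. For $p=2$ the answer is positive, because $\|\nabla^su\|_{L^2}$ is a multiple of the $W^{s,2}$ seminorm, to which the theorem of Almgren and Lieb~\cite{AL} applies. Recently, Stefani~\cite{Ste} disproved~\eqref{eq:PS} for all $N\ge1$, $s\in(0,1)$ and $p\in[1,2)$.

Two questions are left by~\cite{Ste}. The first is what happens for $p>2$, where we know of no previous result. The second is how badly~\eqref{eq:PS} can fail, that is, whether the ratio of its two sides stays bounded.

\subsection{Main results}
We set
\begin{equation*}
p_s=2+\max\Big\{2s,\frac{s}{1-s}\Big\}
=
\begin{cases}
2+2s&\text{if }s\le\frac12,\\[.5ex]
\frac{2-s}{1-s}&\text{if }s\ge\frac12.
\end{cases}
\end{equation*}
Our first result gives counterexamples above the exponent $2$.

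\begin{theorem}[Failure for every $p>p_s$]\label{res:fail}
Let $N\ge2$, $s\in(0,1)$ and $p\in(p_s,\infty)$. There is a non-negative $u\in C^\infty_c(\R^N)$, with $u^\star\in C^\infty_c(\R^N)$, for which
\begin{equation*}
\|\nabla^s u^\star\|_{L^p}>\|\nabla^s u\|_{L^p}.
\end{equation*}
\end{theorem}

Note that $p_s\to2$ as $s\to0^+$. Hence, by Theorem~\ref{res:fail} and~\cite{Ste}, \emph{if $N\ge2$, then~\eqref{eq:PS} holds for all $s\in(0,1)$ if and only if $p=2$.}

As in~\cite{Ste}, we perturb a radial function on a plateau, where its fractional gradient does not vanish identically. The mechanism, however, is a different one and is of second order. We place a thin spherical step on the plateau and corrugate it without changing the enclosed volumes. The Hessian of $|\cdot|^p$ weighs the direction of the background field $p-1$ times more than the orthogonal ones. Corrugation turns the field of the step away from the expensive direction, and for $p>p_s$ this gain exceeds the cost of the additional area.

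There is no room for corrugations on the line, and there the picture changes. We call $u\colon\R\to\R$ \emph{unimodal} if it is non-decreasing on $(-\infty,x_0]$ and non-increasing on $[x_0,\infty)$ for some $x_0\in\R$.

\begin{theorem}[Validity on the line for $p\ge2$]\label{res:line}
Let $N=1$, $s\in(0,1)$ and $p\in[2,\infty)$. Then~\eqref{eq:PS} holds for every non-negative unimodal $u\in\Lip_c(\R)$.
\end{theorem}

The condition $p\ge2$ is sharp, since for $N=1$ the counterexamples built in~\cite[Th.~1.2]{Ste} for $p\in(1,2)$ are unimodal. Theorem~\ref{res:line} has a precedent at $s=0$, where $\nabla^s$ becomes the Hilbert transform up to sign. Indeed, on the circle, rearrangement increases the $L^p$ norm of the conjugate function for $1\le p\le2$ and decreases it for $p\ge2$; see Baernstein~\cite{Bae} and Ess\'en and Shea~\cite{ES}. In place of an analytic function, we use the Caffarelli--Silvestre extension~\cite{CaSi} of order $1+s$ and its conjugate, whose trace is a multiple of $\nabla^su$. Taking this pair as new coordinates, we reduce~\eqref{eq:PS} to the Riesz rearrangement inequality. The formula behind this reduction (Lemma~\ref{lem:identity}) is a weighted analogue of the representation of integral means by the Nevanlinna counting function in~\cite{ESS}.

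Our last result answers the second question in the whole range of the parameters.

\begin{theorem}[Validity up to a constant]\label{res:const}
Let $N\ge1$, $s\in(0,1)$ and $p\in[1,\infty)$. There is $C_{N,s,p}>0$ such that
\begin{equation*}
\|\nabla^s u^\star\|_{L^p}\le C_{N,s,p}\,\|\nabla^s u\|_{L^p}
\quad\text{for every non-negative }u\in C^\infty_c(\R^N).
\end{equation*}
\end{theorem}

This does not follow from~\cite{AL} by equivalence of norms, since $W^{s,p}$ differs from the Bessel potential space when $p\ne2$. For $p>1$, we compare the distribution function of a fractional maximal function of $\nabla u^\star$ with that of a Haj\l asz-type gradient~\cite{Haj} of~$u$, and then apply an inequality of Muckenhoupt and Wheeden~\cite{MW}. For $p=1$, the result reduces to a Sobolev--Lorentz inequality, which is due to Spector~\cite{Spe} if $N\ge2$. That inequality is false for $N=1$, see~\cite{SSVS,Spe}, but we show that it becomes true for non-negative functions (Lemma~\ref{lem:lorentz}).

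We do not obtain a complete classification for the inequality with constant one. The validity of~\eqref{eq:PS} is left open for $N\ge2$ and $2<p\le p_s$, and for $N=1$, $p>2$ and functions that are not unimodal. Remark~\ref{rem:threshold} shows that our construction cannot go below $p_s$.

\section{Proofs of the results}

The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Proof of Theorem~\ref{res:fail}}

We will use some direct consequences of~\eqref{eq:def}. First, $\|\nabla^s\psi\|_{L^\infty}\le C\|\psi\|_{W^{1,\infty}}$ and, if $\psi$ is supported in $B_\rho$, then
\begin{equation}\label{eq:decay}
|\nabla^s\psi(x)|\le C_\rho\,\|\psi\|_{W^{1,\infty}}(1+|x|)^{-N-s}
\quad\text{and}\quad
\int_{\R^N}\nabla^s\psi\di x=0.
\end{equation}
Second, if $\psi_k\to\psi$ pointwise with bounded $W^{1,\infty}$ norms, then $\nabla^s\psi_k\to\nabla^s\psi$ pointwise. Third, write $x=(x_1,x')\in\R\times\R^{N-1}$. Since $c_{N,s}\int_{\R^{N-1}}(1+|z|^2)^{-(N+s+1)/2}\di z=c_{1,s}$, Fubini's Theorem gives
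\begin{equation}\label{eq:slice}
\nabla^s[\theta(x_1)]=\nabla^s\theta(x_1)\,\e_1
\quad\text{and}\quad
\int_{\R^{N-1}}\e_1\cdot\nabla^s\psi(x_1,x')\di x'=\nabla^s\bar\psi(x_1)
\end{equation}
for $\theta\in W^{1,\infty}(\R)$ and $\psi\in\Lip_c(\R^N)$, where $\bar\psi(x_1)=\int_{\R^{N-1}}\psi(x_1,x')\di x'$ and the fractional gradients on the right-hand sides are one-dimensional.

The exponent $p_s$ enters through the following computation.

\begin{lemma}\label{lem:symbol}
Let $p>p_s$ and, for $\xi\in\R$ and $\tau>0$, define
\begin{equation*}
\sigma(\xi,\tau)=(p-1)\big[(\xi^2+\tau^2)^s-|\xi|^{2s}\big]-(p-2)\,\tau^2(\xi^2+\tau^2)^{s-1}.
\end{equation*}
Then the positive part of $\sigma(\cdot,1)$ is integrable and $\int_\R\sigma(\xi,1)\di\xi\in[-\infty,0)$.
\end{lemma}

\begin{proof}
As $|\xi|\to\infty$, we have
\begin{equation*}
\sigma(\xi,1)=\big[(p-1)s-(p-2)\big]|\xi|^{2s-2}+O(|\xi|^{2s-4}).
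\end{equation*}
The coefficient is negative, because $p>\frac{2-s}{1-s}$. Thus the positive part of $\sigma(\cdot,1)$ is bounded with compact support and, if $s\ge\frac12$, the integral equals $-\infty$. If $s<\frac12$, then $a(\xi)=(\xi^2+1)^s-|\xi|^{2s}$ and $b(\xi)=(\xi^2+1)^{s-1}$ are integrable, $\xi a(\xi)$ vanishes at infinity, and
\begin{equation}\label{eq:ab}
(\xi a)'=(1+2s)\,a-2s\,b.
\end{equation}
Hence $\int_\R a=\frac{2s}{1+2s}\int_\R b$, and so $\int_\R\sigma(\xi,1)\di\xi=\frac{2+2s-p}{1+2s}\int_\R b<0$.
\end{proof}

Next, we show that a flat step is unstable for the quadratic form
\begin{equation*}
q(z)=|z|^2+(p-2)z_1^2,\quad z\in\R^N.
\end{equation*}

\begin{lemma}\label{lem:flat}
Let $N\ge2$ and $p>p_s$. There are a non-increasing $\theta\in C^\infty(\R)$, with $\theta=1$ on $(-\infty,-1]$ and $\theta=0$ on $[1,\infty)$, and a smooth volume-preserving diffeomorphism $\Lambda$ of $\R^N$, equal to the identity outside a ball, with the following property. If $\phi(x)=\theta(x_1)$, $W=\nabla^s\phi$ and $Z=\nabla^s(\phi\circ\Lambda-\phi)$, then
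\begin{equation}\label{eq:flat}
\int_{\R^N}\big(q(W+Z)-q(W)\big)\di x<0.
\end{equation}
\end{lemma}

\begin{proof}
The proof has two parts.

\medskip
\textit{Part 1: the second variation}.
For now, let $\theta$ be any smooth non-increasing function with the prescribed values outside $(-1,1)$. Take $H\in C^\infty_c(\R^{N-1})$, $H\not\equiv0$, and set $h=\partial H/\partial x_2$, so that $h\not\equiv0$ and $\int h\di x'=0$. Take also $\chi\in C^\infty_c(\R;[0,1])$ with $\chi=1$ on $[-2,2]$. The field
\begin{equation*}
X(x)=\chi(x_1)h(x')\,\e_1-\chi'(x_1)H(x')\,\e_2
\end{equation*}
is smooth, compactly supported and divergence-free, so its flow $\Lambda_t$ preserves volume. We have $X=h(x')\e_1$ for $|x_1|\le2$ and $|X\cdot\e_1|\le\|h\|_{L^\infty}$ everywhere. Therefore, for $|t|\,\|h\|_{L^\infty}\le\frac12$,
\begin{equation*}
\psi_t(x):=\phi(\Lambda_t(x))-\phi(x)=\theta(x_1+th(x'))-\theta(x_1).
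\end{equation*}
These functions are supported in a fixed ball and, in the $C^1$ norm,
\begin{equation*}
\psi_t=t\,\theta'h+O(t^2),
\qquad
\bar\psi_t=\frac{t^2}{2}\,\|h\|_{L^2}^2\,\theta''+O(t^3).
\end{equation*}
Let $Z_t=\nabla^s\psi_t$. By~\eqref{eq:decay}, \eqref{eq:slice} and an integration by parts,
\begin{align*}
\int_{\R^N}\big(q(W+Z_t)-q(W)\big)\di x
&=2(p-1)\int_\R\nabla^s\theta\,\nabla^s\bar\psi_t\di x_1+\int_{\R^N}q(Z_t)\di x\\
&=t^2\,\mathcal Q(\theta)+O(t^3),
\end{align*}
where
\begin{equation*}
\mathcal Q(\theta)=\int_{\R^N}q\big(\nabla^s(\theta'h)\big)\di x-(p-1)\,\|h\|_{L^2}^2\,\|\nabla^s\theta'\|_{L^2}^2.
\end{equation*}
With the unitary Fourier transform and $\zeta=(\xi,\eta)\in\R\times\R^{N-1}$, the symbol of the first term is $(p-1)|\zeta|^{2s}-(p-2)|\eta|^2|\zeta|^{2s-2}$. Hence Plancherel's Theorem gives
\begin{equation}\label{eq:Q}
\mathcal Q(\theta)=\int_{\R^{N-1}}\int_\R\sigma(\xi,|\eta|)\,|\widehat{\theta'}(\xi)|^2\,|\widehat h(\eta)|^2\di\xi\di\eta.
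\end{equation}

\medskip
\textit{Part 2: choice of the profile}.
For $\delta\in(0,1)$, let $\theta_\delta=\theta(\cdot/\delta)$. Then $|\widehat{\theta_\delta'}(\xi)|^2=|\widehat{\theta'}(\delta\xi)|^2$ is at most $\frac1{2\pi}$ and tends to $\frac1{2\pi}$ as $\delta\to0^+$. The function $\sigma$ is homogeneous of degree $2s$. We apply dominated convergence to its positive part and Fatou's Lemma to its negative part. By Lemma~\ref{lem:symbol}, we obtain
\begin{equation*}
\limsup_{\delta\to0^+}\mathcal Q(\theta_\delta)
\le\frac1{2\pi}\int_{\R^{N-1}}|\eta|^{1+2s}|\widehat h(\eta)|^2\di\eta\int_\R\sigma(\xi,1)\di\xi<0.
\end{equation*}
We fix $\delta$ with $\mathcal Q(\theta_\delta)<0$. Then~\eqref{eq:flat} holds for $\theta_\delta$ and $\Lambda=\Lambda_t$ with $t>0$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:fail}]
Let $\theta$, $\Lambda$, $\phi$, $W$ and $Z$ be given by Lemma~\ref{lem:flat}. Let $f\in C^\infty_c(\R^N)$ be non-negative, radial and non-increasing in $|x|$, with $f=1$ on $B_2$. By symmetry, $\nabla^sf(\e_1)=-b\,\e_1$ for some $b\in\R$. Pairing each $y$ in $\{y_1>1\}$ with its reflection $\bar y=(2-y_1,y')$, which satisfies $|\bar y|<|y|$, we find
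\begin{equation*}
b=c_{N,s}\int_{\{y_1>1\}}\frac{(f(\bar y)-f(y))(y_1-1)}{|y-\e_1|^{N+s+1}}\di y>0.
\end{equation*}
For $R>1$ and $\varepsilon>0$, define
\begin{equation*}
f_R(x)=R^sf(\e_1+x/R),
\quad
\phi_R(x)=\theta(|x+R\e_1|-R),
\quad
v=f_R+\varepsilon\phi_R,
\quad
u=v\circ\Lambda.
\end{equation*}
Both $u$ and $v$ are non-negative and belong to $C^\infty_c(\R^N)$. Moreover, $v$ is symmetric decreasing about $-R\e_1$, and $\Lambda$ preserves volume. Thus $u^\star$ is a translate of $v$.

For $R$ large, $f_R$ is constant on the ball outside which $\Lambda$ is the identity. Hence
\begin{equation*}
\nabla^sv=F_R+\varepsilon W_R
\quad\text{and}\quad
\nabla^su=F_R+\varepsilon(W_R+Z_R),
\end{equation*}
where $F_R(x)=(\nabla^sf)(\e_1+x/R)$, $W_R=\nabla^s\phi_R$ and $Z_R=\nabla^s(\phi_R\circ\Lambda-\phi_R)$. As $R\to\infty$, $\phi_R\to\phi$ pointwise with bounded $W^{1,\infty}$ norms. So $F_R\to-b\,\e_1$, $W_R\to W$ and $Z_R\to Z$ pointwise and boundedly. In addition, $|Z_R(x)|\le C(1+|x|)^{-N-s}$ by~\eqref{eq:decay}. Since $\big||\nabla^su|^p-|\nabla^sv|^p\big|\le C|Z_R|$, dominated convergence yields
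\begin{equation}\label{eq:blowup}
\lim_{R\to\infty}\big(\|\nabla^su\|_{L^p}^p-\|\nabla^su^\star\|_{L^p}^p\big)
=\int_{\R^N}\big(|\varepsilon(W+Z)-b\,\e_1|^p-|\varepsilon W-b\,\e_1|^p\big)\di x.
\end{equation}
Near $z=0$ we can expand
\begin{equation*}
|z-b\,\e_1|^p=b^p-p\,b^{p-1}z_1+\frac p2\,b^{p-2}q(z)+\mathcal R(z),
\qquad
|\nabla\mathcal R(z)|\le C|z|^2.
\end{equation*}
The fields $W$ and $Z$ are bounded, and $Z$ is integrable with zero integral. Therefore the right-hand side of~\eqref{eq:blowup} equals
\begin{equation*}
\frac p2\,b^{p-2}\varepsilon^2\int_{\R^N}\big(q(W+Z)-q(W)\big)\di x+O(\varepsilon^3).
\end{equation*}
By~\eqref{eq:flat}, this is negative for $\varepsilon$ small. We fix such an $\varepsilon$ and then take $R$ large.
\end{proof}

\begin{remark}\label{rem:threshold}
If $2\le p\le p_s$, then the quantity~\eqref{eq:Q} is non-negative for every monotone profile $\theta$ and every $h$. For $s\ge\frac12$, the weighted inequality of arithmetic and geometric means gives $t^s+(p-2)t^{s-1}\ge p-1$ for $t\ge1$, which says that $\sigma\ge0$. For $s<\frac12$, let $\check a$ and $\check b$ be the inverse Fourier transforms of the functions in~\eqref{eq:ab}. The Bessel kernel $\check b$ is positive and symmetric decreasing, and~\eqref{eq:ab} gives $\check a(x)=2s\int_0^1t^{2s}\,\check b(tx)\di t\ge\frac{2s}{1+2s}\check b(x)$. So $\sigma(\cdot,1)$ is the Fourier transform of a non-negative function, and the claim follows because $\theta'$ does not change sign.
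\end{remark}

\subsection{Proof of Theorem~\ref{res:line}}

In this subsection $N=1$ and $u\in\Lip_c(\R)$ is non-negative, with $u\not\equiv0$. For $y>0$, let $P_y(x)=\kappa\,y^{1+s}(x^2+y^2)^{-1-s/2}$, where $\kappa>0$ is such that $\int_\R P_y=1$. We define
\begin{equation*}
U(x,y)=P_y*u(x),
\qquad
V(x,y)=\frac\kappa s\int_\R\frac{u'(z)}{((x-z)^2+y^2)^{s/2}}\di z.
\end{equation*}
Both functions are smooth on $\R^2_+=\R\times(0,\infty)$ and continuous on its closure, and $U>0$ on $\R^2_+$. Their traces are $U(\cdot,0)=u$ and $v:=V(\cdot,0)$, which equals $\nabla^su$ times a positive constant depending only on $s$. Differentiating the kernels, we see that
\begin{equation}\label{eq:CR}
V_x=y^{-s}U_y,
\qquad
V_y=-y^{-s}U_x,
\end{equation}
and consequently
\begin{equation*}
J:=U_yV_x-U_xV_y=y^{-s}|\nabla U|^2\ge0.
\end{equation*}
Let $R=1+|x|+y$. Since $u$ has compact support, $|U|+|V|\le CR^{-1}$ on the closed half-plane. On each set $\{y\ge\eta\}$ with $\eta>0$, we also have $|\nabla U|\le C_\eta R^{-2}$, $|\nabla V|\le C_\eta R^{-2-s}$ and $|U_{xy}|+|V_{xy}|\le C_\eta R^{-3}$.

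The next lemma does not require $u$ to be unimodal.

\begin{lemma}\label{lem:identity}
Let $\Phi=\Phi(t,\lambda)\in C^2([0,\infty)\times\R)$ satisfy $\Phi(0,0)=0$, $\nabla\Phi(0,0)=0$, $\Phi_{tt}\ge0$ and $\Phi_{\lambda\lambda}\ge0$. Then, for every $\eta\ge0$,
\begin{equation}\label{eq:identity}
\begin{split}
&\int_\R\Phi\big(U(x,\eta),V(x,\eta)\big)\di x\\
&\qquad=\iint_{\{y>\eta\}}\bigg(\frac{y^{1+s}-\eta^{1+s}}{1+s}\,\Phi_{tt}(U,V)+\frac{y^{1-s}-\eta^{1-s}}{1-s}\,\Phi_{\lambda\lambda}(U,V)\bigg)J\di x\di y.
\end{split}
\end{equation}
In particular, if $M_\eta(t)=\int_\R(U(x,\eta)-t)_+\di x$, then, for every Borel $\beta\colon(0,\infty)\to[0,\infty)$,
\begin{equation}\label{eq:marginal}
\int_0^\infty\beta(t)M_\eta(t)\di t=\iint_{\{y>\eta\}}\frac{y^{1+s}-\eta^{1+s}}{1+s}\,\beta(U)\,J\di x\di y.
\end{equation}
\end{lemma}

\begin{proof}
For $y>0$, set
\begin{equation*}
E(y)=\int_\R\Phi(U,V)\di x,
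\quad
A(y)=\int_\R\Phi_t(U,V)\,V_x\di x,
\quad
B(y)=-\int_\R\Phi_\lambda(U,V)\,U_x\di x.
\end{equation*}
The decay estimates above show that these functions vanish at infinity, and they justify the computations that follow. By~\eqref{eq:CR}, we have $E'=y^sA+y^{-s}B$. Integrating by parts in $x$, we get
\begin{equation*}
A'=\int_\R\big(\partial_y[\Phi_t(U,V)]\,V_x-\partial_x[\Phi_t(U,V)]\,V_y\big)\di x=\int_\R\Phi_{tt}(U,V)\,J\di x,
\end{equation*}
and in the same way $B'=\int_\R\Phi_{\lambda\lambda}(U,V)\,J\di x$. Two integrations from infinity and Tonelli's Theorem give~\eqref{eq:identity} for $\eta>0$. The case $\eta=0$ follows by dominated convergence on the left, as $|\Phi(U,V)|\le CR^{-2}$, and by monotone convergence on the right.

The choice $\Phi(t,\lambda)=\int_0^\infty\beta(\tau)(t-\tau)_+\di\tau$ gives~\eqref{eq:marginal} for non-negative $\beta\in C_c((0,\infty))$. This is an equality between two Radon measures on $(0,\infty)$, so it extends to Borel $\beta$.
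\end{proof}

\begin{lemma}\label{lem:univalent}
If $u$ is unimodal, then almost every $(t,\lambda)\in\R^2$ has at most one preimage under $F=(U,V)\colon\R^2_+\to\R^2$. Let $Y(t,\lambda)$ be the $y$-coordinate of this preimage, with $Y(t,\lambda)=0$ if there is none. If $u=u^\star$, then, for every $t>0$, the function $Y(t,\cdot)$ is even and is non-increasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
Setting $F(\infty)=(0,0)$, we may view $F$ as a continuous map on a closed disc, with boundary curve $\Gamma(x)=(u(x),v(x))$ for $x\in\R\cup\{\infty\}$. Only $t>0$ needs to be considered. For all but countably many such $t$, the set $u^{-1}(t)$ has at most two points. Fix one of these $t$, and let $(t,\lambda)$ be a regular value of $F$ not lying on $\Gamma$. By Sard's Theorem, almost every point of $(0,\infty)\times\R$ is of this kind.

Since $\det DF=-J\le0$, the number of preimages of $(t,\lambda)$ is the absolute value of the winding number of $\Gamma$ around it. The curve $\Gamma$ consists of at most two arcs, each contained in a closed half-plane bounded by $\{t\}\times\R$. Along each arc, the argument around $(t,\lambda)$ changes by at most $\pi$. Hence there is at most one preimage.

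Now let $u=u^\star$. Then $U$ is even and $V$ is odd in $x$. For $x,y>0$, we have
\begin{equation*}
U_x(x,y)=\int_0^\infty\big(P_y(x-z)-P_y(x+z)\big)u'(z)\di z<0,
\end{equation*}
and likewise $V(x,y)<0$. Moreover, $U(0,y)=\int_\R P_1(z)u(yz)\di z$ is non-increasing in $y$ and vanishes at infinity. Thus the set $\{U=t,\ x>0,\ y>0\}$ is either empty or a smooth graph $x=x(y)$ over an interval $(0,y_t)$, with $x(y)\to0$ as $y\to y_t$. Along the graph,
\begin{equation*}
\frac{\mathrm d}{\mathrm dy}V(x(y),y)=V_y-\frac{U_y}{U_x}V_x=-\frac{J}{U_x}>0.
\end{equation*}
So $|V|$ decreases strictly to $0$ as $y$ increases to $y_t$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:line}]
We may assume that $p>2$ and $u\not\equiv0$. We mark with a star the objects associated with $u^\star$. By Lemma~\ref{lem:univalent} and the area formula, identity~\eqref{eq:identity} with $\Phi=|\lambda|^p$ and $\eta=0$ becomes
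\begin{equation}\label{eq:energy}
\int_\R|v|^p\di x=\frac{p(p-1)}{1-s}\int_0^\infty\int_\R|\lambda|^{p-2}\,Y(t,\lambda)^{1-s}\di\lambda\di t.
\end{equation}
Similarly, \eqref{eq:marginal} shows that, for every $\eta\ge0$ and almost every $t>0$,
\begin{equation}\label{eq:MY}
(1+s)M_\eta(t)=\int_\R\big(Y(t,\lambda)^{1+s}-\eta^{1+s}\big)_+\di\lambda.
\end{equation}
The same formulas hold for $u^\star$.

By equimeasurability, $M_0=M_0^\star$. For $\eta>0$, let $G=\{P_\eta*u>t\}$. The Riesz rearrangement inequality~\cite[Ch.~3]{LL} gives
\begin{equation*}
M_\eta(t)=\int_G(P_\eta*u-t)\di x\le\int_{G^\star}(P_\eta*u^\star-t)\di x\le M^\star_\eta(t).
\end{equation*}
Hence $M_0-M_\eta\ge M_0^\star-M_\eta^\star$. We use~\eqref{eq:MY} for rational $\eta$ and then monotone convergence. It follows that, for almost every $t>0$,
\begin{equation}\label{eq:min}
\int_\R\min\{Y^{1+s},k\}\di\lambda\ge\int_\R\min\{Y_\star^{1+s},k\}\di\lambda
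\quad\text{for every }k>0,
\end{equation}
where $Y=Y(t,\cdot)$ and $Y_\star=Y_\star(t,\cdot)$.

Fix such a $t$, let $a>0$ and set $\vartheta=Y_\star(t,a)^{1-s}$. The function $\gamma(n)=\min\{n^{\frac{1-s}{1+s}},\vartheta\}$ is concave, continuous, non-decreasing and eventually constant on $[0,\infty)$, with $\gamma(0)=0$. It is therefore the integral of $\min\{n,k\}$ over $k\in(0,\infty)$ against the non-negative measure $-\gamma''$. So~\eqref{eq:min} gives $\int_\R\gamma(Y^{1+s})\di\lambda\ge\int_\R\gamma(Y_\star^{1+s})\di\lambda$, and
\begin{align*}
\int_{\{|\lambda|>a\}}Y^{1-s}\di\lambda
&\ge\int_\R\min\{Y^{1-s},\vartheta\}\di\lambda-2a\vartheta\\
&\ge\int_\R\min\{Y_\star^{1-s},\vartheta\}\di\lambda-2a\vartheta
=\int_{\{|\lambda|>a\}}Y_\star^{1-s}\di\lambda.
\end{align*}
The last equality holds because $Y_\star$ is symmetric decreasing, by Lemma~\ref{lem:univalent}. We multiply by $(p-2)a^{p-3}$ and integrate in $a>0$ and $t>0$. In view of~\eqref{eq:energy}, this gives~\eqref{eq:PS}.
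\end{proof}

\subsection{Proof of Theorem~\ref{res:const} for $p>1$}

From here on, $u\in C^\infty_c(\R^N)$ is non-negative and constants depend only on $N$, $s$ and $p$. We write $u^\star(x)=\varphi(|x|)$ and $\mu=-\varphi'\ge0$. On $(0,\infty)$ we consider the measure $\mathrm d\nu=N|B_1|r^{N-1}\di r$ and the function
\begin{equation*}
m(r)=\sup_{0<h<r/2}\frac{\varphi(r-h)-\varphi(r+h)}{h^s}
=\sup_{0<h<r/2}\frac1{h^s}\int_{r-h}^{r+h}\mu(\rho)\di\rho.
\end{equation*}

We first recall a standard pointwise estimate. By~\cite[Th.~1.12]{SS15}, $u(x)$ is a constant multiple of $\int_{\R^N}|x-z|^{s-N-1}(x-z)\cdot\nabla^su(z)\di z$. Thus, with $d=|x-y|$, the difference $|u(x)-u(y)|$ is at most a constant times
\begin{equation*}
\int_{B_{2d}(x)}\frac{|\nabla^su(z)|}{|x-z|^{N-s}}\di z
+\int_{B_{3d}(y)}\frac{|\nabla^su(z)|}{|y-z|^{N-s}}\di z
+d\int_{B_{2d}(x)^c}\frac{|\nabla^su(z)|}{|x-z|^{N+1-s}}\di z.
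\end{equation*}
Summing over dyadic annuli, we obtain
\begin{equation}\label{eq:hajlasz}
|u(x)-u(y)|\le|x-y|^s\big(g(x)+g(y)\big)
\quad\text{for all }x,y\in\R^N,
\end{equation}
where $g=C\mathcal M|\nabla^su|$ and $\mathcal M$ is the Hardy--Littlewood maximal operator.

\begin{lemma}\label{lem:distribution}
There is $C_0>0$ such that, for every $\lambda>0$,
\begin{equation*}
\nu(\{m>C_0\lambda\})\le(2^{N+1}+2)\,|\{g>\lambda\}|.
\end{equation*}
\end{lemma}

\begin{proof}
The set $\Omega=\{g>\lambda\}$ has finite measure. By~\eqref{eq:hajlasz}, the function
\begin{equation*}
w(x)=\inf_{y\notin\Omega}\big(u(y)+2\lambda|x-y|^s\big)
\end{equation*}
agrees with $u$ outside $\Omega$ and satisfies $|w(x)-w(y)|\le2\lambda|x-y|^s$ for all $x,y\in\R^N$. Define $r_0\ge0$ by $|B_{r_0/2}|=2|\Omega|$, so that $\nu((0,r_0])=2^{N+1}|\Omega|$.

Let $r>r_0$ be such that $m(r)>C_0\lambda$. There is $h\in(0,r/2)$ such that $a=\varphi(r+h)$ and $b=\varphi(r-h)$ satisfy $b-a>C_0\lambda h^s$. Setting $Q=(r-h,r+h)$, we claim that
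\begin{equation}\label{eq:claim}
|\Omega\cap\{a<w<b\}|\ge\nu(Q).
\end{equation}
The closed set $A=\{w\ge b\}$ has finite measure, since $b>0$, and
\begin{equation*}
|A|\ge|\{u\ge b\}|-|\Omega|\ge|B_{r/2}|-|\Omega|\ge\tfrac12|B_{r/2}|.
\end{equation*}
Let $\rho=\big(\frac{b-a}{2\lambda}\big)^{1/s}>(C_0/2)^{1/s}h$. Then $w>a$ on $A+B_\rho$, and the Brunn--Minkowski inequality yields
\begin{equation*}
|\{a<w<b\}|\ge|A+B_\rho|-|A|\ge N|B_1|^{\frac1N}|A|^{1-\frac1N}\rho\ge c\,r^{N-1}\rho.
\end{equation*}
As $\nu(Q)\le Cr^{N-1}h$, the right-hand side is at least $2\nu(Q)$ if $C_0$ is large in terms of $N$ and~$s$. On the other hand,
\begin{equation*}
|\{a<w<b\}\setminus\Omega|\le|\{a<u<b\}|=|\{a<u^\star<b\}|\le\nu(Q),
\end{equation*}
and~\eqref{eq:claim} follows.

Every compact subset $K$ of $\{m>C_0\lambda\}\cap(r_0,\infty)$ is covered by finitely many intervals $Q$ as above. A minimal subcover splits into two families of pairwise disjoint intervals. Since $\varphi$ is monotone, disjoint intervals $Q$ correspond to disjoint intervals $(a,b)$. Summing~\eqref{eq:claim} over each family, we get $\nu(K)\le2|\Omega|$, and the lemma follows.
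\end{proof}

We will use the truncated Muckenhoupt--Wheeden inequality on the line, see~\cite{MW} and~\cite[Th.~3.6.2]{AH}. It states that, for $p\in(1,\infty)$, $\delta>0$ and measurable $f\ge0$,
\begin{equation}\label{eq:MW}
\int_\R\bigg(\int_{r-\delta}^{r+\delta}\frac{f(\rho)}{|r-\rho|^s}\di\rho\bigg)^p\di r
\le C\int_\R\bigg(\sup_{0<h\le\delta}\frac1{h^s}\int_{r-h}^{r+h}f(\rho)\di\rho\bigg)^p\di r.
\end{equation}
By scaling, $C$ does not depend on $\delta$.

\begin{lemma}\label{lem:radial}
If $p\in(1,\infty)$, then $\|\nabla^su^\star\|_{L^p}\le C\|m\|_{L^p(\nu)}$.
\end{lemma}

\begin{proof}
Since $u^\star=\int_0^\infty\mathbf 1_{B_\rho}\,\mu(\rho)\di\rho$, definition~\eqref{eq:def} gives, with $r=|x|$,
\begin{equation}\label{eq:layer}
|\nabla^su^\star(x)|\le c_{N,s}\int_0^\infty k(r,\rho)\,\mu(\rho)\di\rho,
\qquad
k(r,\rho)=\int_{\R^N}\frac{|\mathbf 1_{B_\rho}(y)-\mathbf 1_{B_\rho}(x)|}{|y-x|^{N+s}}\di y.
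\end{equation}
We always have $k(r,\rho)\le C|r-\rho|^{-s}$, and also $k(r,\rho)\le C\rho^N(r-\rho)^{-N-s}$ if $\rho<r$. Hence $|\nabla^su^\star(x)|\le C(T_1(r)+T_2(r))$, where
\begin{equation*}
T_1(r)=\int_{\{|\rho-r|<r/16\}}\frac{\mu(\rho)}{|r-\rho|^s}\di\rho,
\qquad
T_2(r)=\int_0^\infty\min\Big\{1,\frac\rho r\Big\}^{N+s}\,\frac{\mu(\rho)}{\rho^s}\di\rho.
\end{equation*}
Since $\int_{t/2}^{3t/2}\mu\le t^sm(t)$ for every $t>0$, Tonelli's Theorem gives
\begin{equation*}
T_2(r)\le C\int_0^\infty\min\Big\{1,\frac tr\Big\}^{N+s}m(t)\,\frac{\mathrm dt}t
=C\int_0^\infty\min\{1,\tau\}^{N+s}\,m(\tau r)\,\frac{\mathrm d\tau}\tau.
\end{equation*}
We have $\|m(\tau\,\cdot)\|_{L^p(\nu)}=\tau^{-N/p}\|m\|_{L^p(\nu)}$ and $0<N/p<N+s$. So Minkowski's inequality yields $\|T_2\|_{L^p(\nu)}\le C\|m\|_{L^p(\nu)}$.

For $T_1$, let $R>0$ and apply~\eqref{eq:MW} with $\delta=R/8$ and $f=\mu\,\mathbf 1_{[R-\delta,2R+\delta]}$. The inner integral on the left is at least $T_1(r)$ for $r\in[R,2R]$. The supremum on the right vanishes outside $[3R/4,9R/4]$ and is at most $m(r)$ on this interval. Therefore
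\begin{equation*}
\int_R^{2R}T_1^p\di r\le C\int_{3R/4}^{9R/4}m^p\di r.
\end{equation*}
Multiplying by $R^{N-1}$ and summing over $R\in2^{\mathbb Z}$, we get $\|T_1\|_{L^p(\nu)}\le C\|m\|_{L^p(\nu)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:const} for $p>1$]
By Lemma~\ref{lem:radial}, Lemma~\ref{lem:distribution} and the maximal theorem,
\begin{equation*}
\|\nabla^su^\star\|_{L^p}\le C\|m\|_{L^p(\nu)}\le C\|g\|_{L^p}\le C\|\nabla^su\|_{L^p}.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem~\ref{res:const} for $p=1$}

Let $\ell(t)=|\{u>t\}|$ for $t>0$. The estimate we need is
\begin{equation}\label{eq:lorentz}
\int_0^\infty\ell(t)^{1-\frac sN}\di t\le C\|\nabla^su\|_{L^1}.
\end{equation}
The left-hand side is equivalent to the norm of $u$ in the Lorentz space $L^{\frac N{N-s},1}(\R^N)$. For $N\ge2$, inequality~\eqref{eq:lorentz} is Spector's theorem~\cite[Th.~1.1]{Spe}, in its equivalent form $\|I_sf\|_{L^{N/(N-s),1}}\le C\|\nabla I_1f\|_{L^1}$, applied to $f=(-\Delta)^{s/2}u$. For $N=1$ the sign of $u$ is essential. Our argument is in the spirit of the classical theorem of M.~Riesz that a positive function with integrable conjugate belongs to $L\log L$.

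\begin{lemma}\label{lem:lorentz}
If $N=1$, then~\eqref{eq:lorentz} holds for every non-negative $u\in C^\infty_c(\R)$.
\end{lemma}

\begin{proof}
We assume that $u\not\equiv0$ and use the notation of Lemma~\ref{lem:identity}. The proof has two parts.

\medskip
\textit{Part 1: a regular majorant of $\ell$}.
Let $\gamma=\frac1{1-s}>1$ and $\varepsilon=\frac1{2\gamma}$. For $\delta\in(0,1)$ to be chosen and $t>0$, define
\begin{equation*}
\alpha(t)=\int_0^\infty\frac{\ell(\tau)^{1-s}}{\cosh(\delta\log(t/\tau))}\di\tau,
\qquad
L(t)=\Big(\frac{\alpha(t)}t\Big)^{\gamma},
\qquad
\Theta(t)=\frac{L(t)^s}t=\frac{\alpha(t)^{\gamma-1}}{t^\gamma}.
\end{equation*}
The function $\alpha$ is smooth and positive, with $|t\alpha'|\le\delta\alpha$ and $|t^2\alpha''|\le2\delta\alpha$. Therefore
\begin{equation*}
\frac{t\,\Theta'}{\Theta}=-\gamma+O(\delta),
\qquad
\frac{t^2\Theta''}{\Theta}=\gamma(\gamma+1)+O(\delta),
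\qquad
\Big|\frac{tL'}{L}+\gamma\Big|\le\gamma\delta,
\end{equation*}
where the implicit constants depend only on $s$. Since $\gamma(\gamma+1)-(1+\varepsilon)\gamma^2=\frac\gamma2$, we can fix $\delta=\delta(s)$ so small that $\gamma(1-\delta)>1$ and
\begin{equation}\label{eq:Theta}
\frac{\Theta''}{\Theta}-(1+\varepsilon)\Big(\frac{\Theta'}{\Theta}\Big)^2\ge\frac{\gamma}{4t^2}.
\end{equation}
We then have
\begin{equation}\label{eq:L}
\begin{gathered}
L(t/2)\le CL(t),
\qquad
\int_t^\infty L\di\tau\le CtL(t),\\
\ell\le CL,
\qquad
\int_0^\infty L^{1-s}\di t=\frac\pi\delta\int_0^\infty\ell^{1-s}\di t<\infty.
\end{gathered}
\end{equation}
The first two properties follow from the bound on $tL'/L$. The third follows by restricting the integral defining $\alpha(t)$ to $(t/2,t)$, and the last from Tonelli's Theorem.

Let $(x,y)\in\R^2_+$ and $t=U(x,y)$. Since $P_y\le\kappa/y$, we have $t\le\frac t2+\frac\kappa yM_0(t/2)$. Moreover, $M_0(t/2)=\int_{t/2}^\infty\ell\le CtL(t)$ by~\eqref{eq:L}. We conclude that
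\begin{equation}\label{eq:height}
y\le CL(U(x,y))\quad\text{on }\R^2_+.
\end{equation}

\medskip
\textit{Part 2: the test function}.
For $t>0$ and $\lambda\in\R$, let $z=|\lambda|\Theta(t)$ and
\begin{equation*}
\Phi(t,\lambda)=|\lambda|\big(1-(1+z)^{-\varepsilon}\big).
\end{equation*}
This function is of class $C^2$, it satisfies $0\le\Phi\le|\lambda|$, and it vanishes together with its gradient at $\lambda=0$. We compute
\begin{equation*}
\Phi_{\lambda\lambda}=\varepsilon\,\Theta\,\frac{2+(1-\varepsilon)z}{(1+z)^{2+\varepsilon}},
\qquad
\Phi_{tt}=\frac{\varepsilon z^2}{\Theta\,(1+z)^{1+\varepsilon}}\bigg[\frac{\Theta''}{\Theta}-\frac{(1+\varepsilon)z}{1+z}\Big(\frac{\Theta'}{\Theta}\Big)^2\bigg].
\end{equation*}
By~\eqref{eq:Theta}, both derivatives are non-negative. If $z\ge1$, then $\Phi_{tt}\ge c/(t^2\Theta)=c/(tL^s)$. If $z\le1$, then $\Phi_{\lambda\lambda}\ge c\,\Theta=cL^s/t$. In either case, \eqref{eq:height} gives
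\begin{equation*}
y^{1+s}\Phi_{tt}(U,V)+y^{1-s}\Phi_{\lambda\lambda}(U,V)\ge c\,\frac{y^{1+s}}{U\,L(U)^s}
\quad\text{on }\R^2_+.
\end{equation*}
We apply~\eqref{eq:identity} with $\eta=0$ to $\Phi(\cdot+\frac1j,\cdot)$, and let $j\to\infty$ using Fatou's Lemma. Together with~\eqref{eq:marginal}, this yields
\begin{equation*}
\|v\|_{L^1}\ge c\iint_{\R^2_+}\frac{y^{1+s}J}{U\,L(U)^s}\di x\di y
\ge c\int_0^\infty\frac{M_0(t)}{t\,L(t)^s}\di t
\ge c\int_0^\infty\frac{\ell(t)}{L(t)^s}\di t.
\end{equation*}
In the last step we used $M_0(t)\ge t\,\ell(2t)$ and the first property in~\eqref{eq:L}. Finally, by H\"older's inequality and~\eqref{eq:L},
\begin{equation*}
\int_0^\infty\ell^{1-s}\di t
\le\bigg(\int_0^\infty\frac{\ell}{L^s}\di t\bigg)^{1-s}\bigg(\int_0^\infty L^{1-s}\di t\bigg)^{s}
\le C\|v\|_{L^1}^{1-s}\bigg(\int_0^\infty\ell^{1-s}\di t\bigg)^{s}.
\end{equation*}
The last integral is finite and $v$ is a multiple of $\nabla^su$, so~\eqref{eq:lorentz} follows.
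\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:const} for $p=1$]
By the bounds on the kernel $k$ in~\eqref{eq:layer} and by scaling, $\int_{\R^N}k(|x|,\rho)\di x=C\rho^{N-s}$ with $C<\infty$. Integrating~\eqref{eq:layer} and substituting $t=\varphi(\rho)$, we obtain
\begin{equation*}
\|\nabla^su^\star\|_{L^1}\le C\int_0^\infty\rho^{N-s}\mu(\rho)\di\rho
\le C\int_0^\infty\ell(t)^{1-\frac sN}\di t.
\end{equation*}
The theorem now follows from~\eqref{eq:lorentz}.
\end{proof}

\end{document}
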